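\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\divi}{\operatorname{div}}

\title{Curves defined over all but finitely many\\ extensions of their field of moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

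\begin{document}
\maketitle

\begin{abstract}
We determine which finite sets can be the set of extensions of the field of moduli over which a curve over $\Qb$ has no model. The only restrictions are stability under conjugation and under passage to subextensions. For instance, there is a curve which can be defined over every number field except $\Q$. The same construction gives, for each $m$, a curve whose fields of definition are exactly the number fields of degree at least $m$. All these curves have models over every completion of their field of moduli.
\end{abstract}

\section{Introduction}

Let $X$ be a curve of genus at least two over $\Qb$. Its \textit{field of moduli} $k$ is the subfield fixed by those $\sigma\in\Gal(\Qb/\Q)$ for which $X^\sigma\cong X$. It equals the intersection of the fields of definition of $X$ \cite{Ko}, although $X$ may have no model over $k$. Let us call a finite extension of $k$ \textit{exceptional} for $X$ if $X$ has no model over it. The set of exceptional fields is stable under conjugation over $k$ and under passage to subextensions. What else can be said about this set? In particular, can it be finite without being empty?

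The two familiar reasons for the failure of descent produce infinitely many exceptional fields. If $X$ has no model over a completion $k_v$, then every extension in which $v$ splits completely is exceptional. If descent is obstructed by a class in an abelian cohomology group, as happens when $\Aut(X)$ is abelian (cf.\ \cite{DD}), then so is every extension of degree prime to the order of that class. To our knowledge no curve with a finite non-empty set of exceptional fields was known. We show that every conceivable finite set occurs (Corollary \ref{cor:finite}).

\begin{theorem*}
Let $k$ be a number field and let $\mathcal F$ be a finite set of finite extensions of $k$ in $\Qb$. There is a curve with field of moduli $k$ whose set of exceptional fields is $\mathcal F$ if and only if $\mathcal F$ is stable under conjugation over $k$ and under passage to subextensions. The curve can be chosen to have a model over every completion of $k$.
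\end{theorem*}

Thus the local-global principle for descent can fail over a prescribed finite list of fields and hold over all the others. It can also happen that the existence of a model over $K$ depends on nothing but the degree of $K$ (Corollary \ref{cor:degree}).

\begin{theorem*}
For every number field $k$ and every $m\ge 1$ there is a curve with field of moduli $k$ which has a model over every completion of $k$, and which has a model over a finite extension $K$ of $k$ if and only if $[K:k]\ge m$.
\end{theorem*}

Both statements are special cases of Theorem \ref{th:main}, and both hold for Belyi pairs as well.

Here is an outline of the proof. We reduce the existence of a model to the solvability of a system of quadratic equations in Galois cohomology modulo a large prime $p$. The unknowns are divided into $N$ blocks. Over a number field $L$ of small degree, the reciprocity law forces each block to have a non-zero cup product at some place above $p$. The Tate twists are chosen so that a $p$-adic place of degree $d$ can serve $d$ blocks and no more. Since the local degrees add up to $[L:\Q]$, the resulting condition is $[L:\Q]\ge N$, whatever the decomposition of $p$ in $L$ may be. Conversely, when this inequality holds we construct a solution using Poitou--Tate duality.

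Failures of the local-global principle for descent were found by Couveignes and Ros \cite{CR} for covers and by Couveignes and Hallouin \cite{CH} for curves. Molyakov \cite{Mo} obtained such failures for Belyi pairs, together with Belyi pairs all of whose fields of definition have large degree over the field of moduli; the automorphism groups in his examples are abelian. Bragg and Lieblich \cite{BL} proved that every finite \'etale gerbe is the descent obstruction of a curve. Proposition \ref{prop:curve} is a variant of their theorem, which we prove directly in order to control the field of moduli over $\Q$. Obstructions given by cup products were studied for homogeneous spaces by Borovoi and Kunyavski\u\i\ \cite{BK}. The closest antecedents of our system are the cup-product constructions of Linh \cite{Li} and of Linh and Wang \cite{LW}, which give transcendental obstructions to the Hasse principle. The contrast between tame and wild places that we use is related to Bogomolov's description of unramified Brauer groups \cite{Bo} and to the counterexamples to weak approximation in \cite{DLN}. The new point is an obstruction whose behaviour under all finite extensions is governed exactly by the degree.

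\section{Preliminaries}

\subsection{Models and splittings}

\textbf{Notation.} Number fields are taken inside $\Qb$, and $G_K$ is the absolute Galois group of a field $K$. Unless stated otherwise, curves are smooth, projective and geometrically connected. A \textit{Belyi pair} $(X,\beta)$ is a curve over $\Qb$ with a non-constant function $\beta$ whose critical values lie in $\{0,1,\infty\}$.

For a curve $X$ of genus at least two over $\Qb$, let $\E_X$ be the group of all automorphisms of the abstract field $\Qb(X)$. Restriction to $\Qb$ is a homomorphism $\E_X\to G_\Q$. Its kernel is identified with the finite group $\Aut(X)$, and its image is $G_k$, where $k$ is the field of moduli. We obtain an extension of profinite groups
\begin{equation}\label{eq:ext}
1\longrightarrow \Aut(X)\longrightarrow \E_X\longrightarrow G_k\longrightarrow 1 .
\end{equation}
For a Belyi pair $(X,\beta)$ one replaces $\E_X$ by the stabilizer of $\beta$. We say that an extension of $G_k$ \textit{splits over} a field $K$, where $k\subset K\subset\Qb$, if it has a continuous homomorphic section over $G_K$. Weil's descent criterion \cite{We} takes the following form.

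\begin{fact}\label{fact:weil}
The curve $X$ has a model over $K$ if and only if \eqref{eq:ext} splits over $K$. The same holds for Belyi pairs.
\end{fact}

The function field of the model is the fixed field of the section. If \eqref{eq:ext} has a section over a decomposition group $G_{k_v}$, then $X$ has a model over the fixed field of that group, and hence over $k_v$.

\subsection{Galois cohomology}

Let $p$ be an odd prime and let $\omega$ be the cyclotomic character modulo $p$. We write $\Fp(i)$ for $\Fp$ with the Galois action given by $\omega^i$, and we fix an identification $\Fp(1)=\mu_p$. Cup products are induced by multiplication $\Fp(i)\times\Fp(i')\to\Fp(i+i')$. Archimedean places have no cohomology in positive degrees with these coefficients. The next two statements are standard; see \cite[Chapters VII and VIII]{NSW}.

\begin{fact}\label{fact:local}
Let $L$ be a finite extension of $\Q_\ell$ and put $e=[L(\mu_p):L]$. Put $d=[L:\Q_p]$ if $\ell=p$, and $d=0$ otherwise.
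\begin{enumerate}[label=(\roman*)]
\item $H^2(L,\Fp(i))=0$ unless $i\equiv1\pmod e$. There is an isomorphism $\inv\colon H^2(L,\Fp(1))\to\Fp$, and restriction to a finite extension multiplies the invariant by the degree.
\item The cup product gives a perfect pairing between $H^1(L,\Fp(i))$ and $H^1(L,\Fp(1-i))$.
\item $\dim H^1(L,\Fp(i))=d+\varepsilon(i)+\varepsilon(1-i)$, where $\varepsilon(i)=1$ if $e\mid i$ and $\varepsilon(i)=0$ otherwise.
\end{enumerate}
\end{fact}

In particular, if $\ell\neq p$ and $\mu_p\subset L$, then $H^1(L,\Fp)$ is a symplectic plane. If $\ell=p$, then $L(\mu_p)$ contains $\Q_p(\mu_p)$, so
\begin{equation}\label{eq:ed}
ed\ge p-1 .
\end{equation}

\begin{fact}\label{fact:global}
Let $L$ be a number field.
\begin{enumerate}[label=(\roman*)]
\item The map $H^2(L,\Fp(i))\to\bigoplus_w H^2(L_w,\Fp(i))$ is injective. For $i=1$ its image consists of the families whose invariants have sum zero.
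\item Let $T$ be a finite set of places containing those above $p$ and $\infty$, and let $G_{L,T}$ be the Galois group of the maximal extension unramified outside $T$. A family in $\prod_{w\in T}H^1(L_w,\Fp(i))$ comes from $H^1(G_{L,T},\Fp(i))$ if and only if it is orthogonal to $H^1(G_{L,T},\Fp(1-i))$ under the sum of the local pairings.
\end{enumerate}
\end{fact}

For general $i$, the injectivity in (i) follows from the case $i=1$ by restriction to $L(\mu_p)$, whose degree over $L$ is prime to $p$.

\subsection{Extensions attached to quadratic equations}

Let $M$ and $Z$ be finite $G_k$-modules and let $b\colon M\times M\to Z$ be an equivariant bilinear map. We denote the associated cup product by $\cup_b$.

\begin{proposition}\label{prop:ext}
For every $c\in H^2(k,Z)$ there is an extension of profinite groups $1\to H\to\E\to G_k\to1$ which splits over $K$ if and only if the equation
\[
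\xi\cup_b\xi=c|_K
\]
has a solution $\xi\in H^1(K,M)$. The group $H$ is a central extension of $M$ by $Z$, and it is non-abelian if $b$ is not symmetric.
\end{proposition}

\begin{proof}
Represent $c$ by a normalized continuous cocycle, and define a product on $\E=Z\times M\times G_k$ by
\[
(z,x,\sigma)(z',x',\tau)=\bigl(z+\sigma z'+b(x,\sigma x')-c(\sigma,\tau),\ x+\sigma x',\ \sigma\tau\bigr).
\]
The term $b(x,\sigma x')$ is a $2$-cocycle on $M\rtimes G_k$, being the cup square of the $1$-cocycle $(x,\sigma)\mapsto x$. Hence $\E$ is a group. A map $\sigma\mapsto(z_\sigma,x_\sigma,\sigma)$ on $G_K$ is a homomorphism exactly when $x$ is a $1$-cocycle and
\[
b(x_\sigma,\sigma x_\tau)-c(\sigma,\tau)=z_{\sigma\tau}-z_\sigma-\sigma z_\tau .
\]
This proves the first assertion. In the kernel $H=Z\times M$, the commutator of $(z,x)$ and $(z',x')$ is $b(x,x')-b(x',x)\in Z$.
\end{proof}

\section{Curves with a given obstruction}

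In this section we pass from group extensions to curves. An extra factor $\Z/2\Z$ has no effect on splittings, and allowing it makes the argument short.

\begin{proposition}\label{prop:curve}
Let $k$ be a number field and let $1\to H\to\E\to G_k\to1$ be an extension of profinite groups, where $H$ is finite, non-abelian and of order prime to $6$. Then there is a Belyi pair $(X,\beta)$ of genus at least two such that $\E_X\cong\E\times\Z/2\Z$, compatibly with the maps to $G_\Q$, and such that $\E_X$ fixes $\beta$.

In particular, $X$ and $(X,\beta)$ have field of moduli $k$, and they have models over $K$ exactly when $\E$ splits over $K$.
\end{proposition}

\begin{proof}
\textit{Step 1: a curve with an action of $\E$.}
Choose a finite quotient $E$ of $\E$ into which $H$ injects. Let $\E$ act on the polynomial ring $\Qb[t_\gamma:\gamma\in E]$, through $G_k$ on the coefficients and by left translation on the variables. The group $H$ acts freely on the affine open set $V$ where the coordinates are pairwise distinct. The quotient $V/H$ carries a continuous semilinear action of $G_k$, so it descends to a smooth affine variety over $k$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, a general linear section of this variety, defined over $k$ and of dimension one, is smooth and has irreducible preimage in $V$.

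Let $C$ and $Y$ be the smooth completions of the section and of its preimage. Then $C$ is a curve over $k$, the map $\pi\colon Y\to C_{\Qb}$ is Galois with group $H$, and $\E=\Gal(\Qb(Y)/k(C))$. A finite group of order prime to $6$ acting faithfully on a curve of genus $0$ or $1$ is abelian. Therefore the genus $g$ of $Y$ is at least $2$, and $\E$ has finite index in $\E_Y$.

\smallskip
\textit{Step 2: a divisor with stabilizer $\E$.}
Take a very ample divisor $\Delta$ on $C$, defined over $k$ and of degree greater than $2g+2$. Let $h_1,\dots,h_s\in k(C)$ be a basis of the Riemann--Roch space of $2\Delta$. For $a\in\Qb^{\,s}\setminus\{0\}$ put
\[
h_a=\sum a_ih_i,\qquad D_a=\pi^*(\divi h_a+2\Delta).
\]
We claim that there is $a\in k^s$ such that $D_a$ is reduced and its stabilizer in $\E_Y$ is $\E$.

Regard $k^s$ as the set of rational points of an affine space over $\Q$. Over $\Qb$ this space has coordinates $(\sigma a)_\sigma$, where $\sigma$ runs through the embeddings of $k$. Rational points are Zariski dense, so it is enough to show that the bad $a$ lie in finitely many proper closed subsets.

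For general $a$ the divisor $D_a$ is reduced, since $2\Delta$ is very ample. For $a\in k^s$ the group $\E$ fixes $D_a$. It remains to examine the condition $\gamma D_a=D_a$ for one element $\gamma$ of each of the finitely many cosets $\gamma\E\neq\E$.

Suppose that $\gamma$ is the identity on $k$. Changing $\gamma$ within its coset, we may assume that $\gamma\in\Aut(Y)\setminus H$. Then there is a point $P$ with $\pi(\gamma P)\neq\pi(P)$. Some member of $|2\Delta|$ contains $\pi(P)$ and not $\pi(\gamma P)$, so $\gamma D_a=D_a$ is a proper closed condition on $a\ne0$.

Suppose instead that $\gamma$ restricts to an embedding $\sigma$ of $k$ other than the identity. Then
\[
\gamma D_a=\divi\Bigl(\sum\sigma(a_i)\,\gamma h_i\Bigr)+2\gamma\pi^*\Delta
\]
depends only on $\sigma a$. As $D_a$ varies with $a$, the equality $\gamma D_a=D_a$ is a proper closed condition on the independent coordinates $(a,\sigma a)$. The claim follows.

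\smallskip
\textit{Step 3: a double cover.}
Fix such an $a$, and let $X$ be the curve with function field $\Qb(Y)(\sqrt{h_a})$. The double cover $X\to Y$ is branched exactly along $D_a$, so the genus of $X$ is
\[
2g-1+|H|\deg\Delta>4g+1 .
\]
By Castelnuovo's inequality \cite[Theorem 3.11.3]{St}, a function field with two distinct subfields of index $2$ and genus $g$ has genus at most $4g+1$. Hence every element of $\E_X$ preserves $\Qb(Y)$. It then preserves $D_a$, so it restricts to an element of $\E$. Conversely, $\E$ fixes $h_a$, so its action extends to $\Qb(X)$ with $\sqrt{h_a}$ fixed. Thus
\[
\E_X=\Gal(\Qb(X)/k(C))=\E\times\Z/2\Z .
\]

Finally, take any non-constant $\varphi\in k(C)$ and view it as a function on $X$. By Belyi's construction \cite{Be} there is $f\in\Q(t)$ such that $\beta=f(\varphi)$ is a Belyi function on $X$. It lies in $k(C)$, so it is fixed by $\E_X$. The last assertion now follows from Fact \ref{fact:weil}.
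\end{proof}

\section{The main construction}

We now write down quadratic equations whose solvability measures the degree of a field. Fix an integer $N\ge1$ and a prime $p>30N+1$.

\begin{definition}
A \textit{system} over a field $L$ of characteristic zero is a family of classes
\[
\xi_{j,i}\in H^1(L,\Fp(i)),\qquad 1\le j\le N,\quad -2\le i\le3,
\]
such that
\begin{equation}\label{eq:orth}
\xi_{j,i}\cup\xi_{j',i'}=0\qquad\text{whenever }(j',i')\notin\{(j,i),\,(j,1-i)\}.
\end{equation}
Its \textit{products} are the $3N$ classes
\[
\alpha_{j,i}=\xi_{j,i}\cup\xi_{j,1-i}\in H^2(L,\Fp(1)),\qquad 1\le j\le N,\quad i=1,2,3 .
\]
\end{definition}

The first two lemmas describe the possible products over local fields.

\begin{lemma}\label{lem:tame}
Let $L$ be a finite extension of $\Q_\ell$ with $\ell\ne p$. A system over $L$ has at most one non-zero product.
\end{lemma}

\begin{proof}
Restriction to $L(\mu_p)$ is injective on cohomology, so we may assume that $\mu_p\subset L$. All the classes then lie in the symplectic plane $H^1(L,\Fp)$. If $\alpha_{j,i}\neq0$, then $\xi_{j,i}$ and $\xi_{j,1-i}$ span this plane. Every other member of the system is orthogonal to both, hence is zero.
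\end{proof}

\begin{lemma}\label{lem:wild}
Let $L$ be an extension of $\Q_p$ of degree $d$.
\begin{enumerate}[label=(\roman*)]
\item If $d\le N$, then for any system over $L$ there are at most $d$ indices $j$ with $\alpha_{j,3}\neq0$.
\item Let $J\subset\{1,\dots,N\}$ have at most $d$ elements and let $t\in\Fp$. There is a system over $L$ such that, for $i=1,2,3$, we have $\inv\alpha_{j,i}=t$ if $j\in J$ and $\alpha_{j,i}=0$ if $j\notin J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=[L(\mu_p):L]$.

\textit{(i)} By \eqref{eq:ed} we have $e>3$, so $H^1(L,\Fp(3))$ has dimension $d$. By \eqref{eq:orth} the matrix $(\xi_{j,3}\cup\xi_{j',-2})_{j,j'}$ is diagonal. Hence the classes $\xi_{j,3}$ with $\alpha_{j,3}\ne0$ are linearly independent.

\textit{(ii)} Consider the $\Z/e\Z$-graded space
\[
W=\bigoplus_{i\bmod e}H^1(L,\Fp(i)).
\]
By Fact \ref{fact:local}, the cup product of homogeneous elements vanishes unless their degrees add up to $1$, and its invariant defines a symplectic form on $W$. Each graded piece has dimension at least $d$.

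Put $\xi_{j,i}=0$ for $j\notin J$. For $j\in J$ and $i=1,2,3$ we choose the pairs $(\xi_{j,i},\xi_{j,1-i})$ one after another, each with pairing $1$ and orthogonal to all the earlier pairs. The earlier pairs span a non-degenerate graded subspace, so their orthogonal complement is also non-degenerate and graded. The next pair can therefore be chosen provided that this complement is non-zero in degree $i$. For this it suffices that fewer than $d$ earlier classes have degree $i$ modulo $e$.

If $e\ge6$, the integers $-2,\dots,3$ are distinct modulo $e$, and there are at most $|J|-1<d$ such classes. If $e\le5$, then $d>6N$ by \eqref{eq:ed}, while there are only $6N$ classes altogether. So all the pairs can be chosen. It remains to multiply $\xi_{j,1},\xi_{j,2},\xi_{j,3}$ by $t$.
\end{proof}

The next lemma globalizes local classes without creating new cup products. Its proof uses auxiliary primes in the manner of Scholz and Reichardt; see \cite[Chapter 2]{Se}.

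\begin{lemma}\label{lem:global}
Let $L$ be a number field and let $S$ be a finite set of places containing those above $p$ and $\infty$. Let $i_1,\dots,i_r$ be integers, and let $x_{a,w}\in H^1(L_w,\Fp(i_a))$ be given for $1\le a\le r$ and $w\in S$. Assume that
\begin{equation}\label{eq:rec}
\sum_{w\in S}\inv_w(x_{a,w}\cup x_{a',w})=0
\end{equation}
whenever $a\neq a'$ and $\omega^{i_a+i_{a'}}=\omega$ on $G_L$. Then there are classes $x_a\in H^1(L,\Fp(i_a))$ with the given localizations on $S$, such that for $a\ne a'$ the class $x_a\cup x_{a'}$ vanishes at every place outside $S$.
\end{lemma}

\begin{proof}
We construct the classes by induction. Suppose that $x_1,\dots,x_{a-1}$ have the given localizations on $S$ and are unramified outside a finite set $T\supset S$, and that at each place of $T\setminus S$ at most one of them is non-zero. We shall find $x_a$ so that these properties persist after adding one place to $T$. This will prove the lemma, because a local cup product of two unramified classes is zero.

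Put $x_{a,w}=0$ for $w\in T\setminus S$. On $U=H^1(G_{L,T},\Fp(1-i_a))$ consider the linear form
\[
\lambda(\eta)=\sum_{w\in T}\inv_w(x_{a,w}\cup\eta_w).
\]
Let $L'=L(\mu_p)$, let $L''$ be the maximal elementary abelian $p$-extension of $L'$ unramified outside $T$, and put $A=\Gal(L''/L')$. This finite group is the sum of its eigenspaces for $\Gal(L'/L)$. Since $[L':L]$ is prime to $p$, restriction identifies $H^1(G_{L,T},\Fp(i))$ with the space of linear forms on $A$ that vanish on all eigenspaces other than that of $\omega^i$. Hence there is an element $\gamma$ of the $\omega^{1-i_a}$-eigenspace such that $\lambda(\eta)=\eta(\gamma)$ for all $\eta\in U$.

We have $x_{a'}(\gamma)=0$ for every $a'<a$. This is clear if $\omega^{i_{a'}}\neq\omega^{1-i_a}$ on $G_L$. Otherwise $x_{a'}\in U$, and $x_{a'}(\gamma)=\lambda(x_{a'})=0$ by \eqref{eq:rec}.

By Chebotarev's theorem there is a place $q\notin T$ of $L$ having $\gamma$ as a Frobenius element in $\Gal(L''/L)$. Then $\mu_p\subset L_q$. Let $u\in H^1(L_q,\Fp)$ be the unramified character with value $1$ on Frobenius. The classes $x_1,\dots,x_{a-1}$ vanish at $q$, and $\eta_q=\lambda(\eta)u$ for $\eta\in U$. Choose $z\in H^1(L_q,\Fp)$ with $\inv_q(z\cup u)=-1$. The linear form
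\begin{equation}\label{eq:form}
\eta\longmapsto\sum_{w\in T}\inv_w(x_{a,w}\cup\eta_w)+\inv_q(z\cup\eta_q)
\end{equation}
on $U'=H^1(G_{L,T\cup\{q\}},\Fp(1-i_a))$ then vanishes on $U$.

The line of unramified classes in $H^1(L_q,\Fp)$ is its own orthogonal complement. So $U$ is the kernel of the form $\eta\mapsto\inv_q(u\cup\eta_q)$ on $U'$, and \eqref{eq:form} is a multiple of that form. After adding a suitable multiple of $u$ to $z$, the form \eqref{eq:form} vanishes on all of $U'$. By Fact \ref{fact:global}(ii) there is a class $x_a$, unramified outside $T\cup\{q\}$, with localizations $x_{a,w}$ for $w\in T$. This completes the induction step.
\end{proof}

Now let $F$ be a number field and let $m\ge1$. Take $N=m[F:\Q]$ and, as before, a prime $p>30N+1$. Choose $3N$ distinct finite places
\[
v_{j,i}\qquad(1\le j\le N,\ i=1,2,3)
\]
of $F$ which do not divide $p$ and split completely in $F(\mu_p)$. For $i=1,2$ let $c_{j,i}\in H^2(F,\Fp(1))$ be the class with invariant $1$ at $v_{j,i}$, invariant $-1$ at $v_{j,3}$, and invariant $0$ elsewhere. It exists by Fact \ref{fact:global}(i). We call a system over an extension $L$ of $F$ a \textit{solution} if
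\begin{equation}\label{eq:sol}
\alpha_{j,1}-\alpha_{j,3}=c_{j,1}|_L,\qquad \alpha_{j,2}-\alpha_{j,3}=c_{j,2}|_L\qquad(1\le j\le N).
\end{equation}

\begin{proposition}\label{prop:main}
There is a solution over every completion of $F$. There is a solution over a finite extension $L$ of $F$ if and only if $[L:F]\ge m$.
\end{proposition}

\begin{proof}
At the place $v_{j,i}$ choose $\xi_{j,i}$ and $\xi_{j,1-i}$ with $\inv\alpha_{j,i}=1$, and let all the other classes be zero. This is possible because the completion contains $\mu_p$. At the remaining places the zero system is a solution. This proves the first assertion.

Put $n=[L:F]$. Suppose that $n<m$ and that there is a solution over $L$. Fix $j$, and let $w\nmid p$ be a finite place of $L$ above a place $v$ of $F$. Consider the vector
\[
r_w=(\inv_w\alpha_{j,1},\ \inv_w\alpha_{j,2},\ \inv_w\alpha_{j,3})\in\Fp^3,
\]
and let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\Fp^3$. Equations \eqref{eq:sol} say that, for some $t\in\Fp$,
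\[
r_w=(t,t,t)+
\begin{cases}
[L_w:F_v]\,\mathbf e_i&\text{if }v=v_{j,i},\\
0&\text{if }v\notin\{v_{j,1},v_{j,2},v_{j,3}\}.
\end{cases}
\]
At least two coordinates of $r_w$ are equal to $t$, so $t=0$ by Lemma \ref{lem:tame}. Consequently
\[
\sum_{w\nmid p}\inv_w\alpha_{j,3}=\sum_{w\mid v_{j,3}}[L_w:F_{v_{j,3}}]=n,
\]
which is non-zero in $\Fp$ since $n<m<p$. By the reciprocity law, $\alpha_{j,3}$ is non-zero at some place above $p$. This holds for each of the $N$ values of $j$. As $[L:\Q]<N$, Lemma \ref{lem:wild}(i) applies at every place above $p$ and gives
\[
N\le\sum_{w\mid p}[L_w:\Q_p]=[L:\Q]<N,
\]
a contradiction.

Suppose now that $n\ge m$, so that $[L:\Q]\ge N$. We can then write $\{1,\dots,N\}$ as a disjoint union of sets $J_w$, indexed by the places $w\mid p$, with $|J_w|\le[L_w:\Q_p]$. Let $S$ consist of the places of $L$ above $p$, above $\infty$, and above the $v_{j,i}$. We choose a local system at each $w\in S$.
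\begin{itemize}
\item For $w\mid p$, take the system of Lemma \ref{lem:wild}(ii) with $J=J_w$ and $t=-n$.
\item For $w\mid v_{j,i}$, take the restriction to $L_w$ of the local solution constructed above. For it $\inv_w\alpha_{j,i}=[L_w:F_{v_{j,i}}]$, and the other products vanish.
\item For $w\mid\infty$, take the zero system.
\end{itemize}
Each of these is a solution over $L_w$. Indeed, at $w\mid p$ the classes $c_{j,i}$ vanish and $\alpha_{j,1}=\alpha_{j,2}=\alpha_{j,3}$.

These local classes satisfy \eqref{eq:rec}. The cup products listed in \eqref{eq:orth} vanish at every place of $S$, and for the remaining ones we have
\[
\sum_{w\in S}\inv_w\alpha_{j,i}=-n+\sum_{w\mid v_{j,i}}[L_w:F_{v_{j,i}}]=0 .
\]
Lemma \ref{lem:global} provides global classes $\xi_{j,i}$ with these localizations whose pairwise cup products vanish outside $S$. The classes $c_{j,i}|_L$ also vanish outside $S$. So \eqref{eq:orth} and \eqref{eq:sol} hold at every place of $L$, and by Fact \ref{fact:global}(i) they hold over $L$.
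\end{proof}

It remains to transfer these equations from $F$ to a smaller field and to apply the results of Sections 2 and 3.

\begin{theorem}\label{th:main}
Let $k$ be a number field, let $F_1,\dots,F_s$ be finite extensions of $k$, where $s\ge1$, and let $m_1,\dots,m_s$ be positive integers. There is a Belyi pair $(X,\beta)$ of genus at least two such that both $X$ and $(X,\beta)$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The field of moduli is $k$.
\item There is a model over every completion of $k$.
\item There is a model over a finite extension $K$ of $k$ if and only if $[L:F_\nu]\ge m_\nu$ for every $\nu$ and every field factor $L$ of $K\otimes_kF_\nu$.
\end{enumerate}
The group $\Aut(X)$ is nilpotent of class two.
\end{theorem}

\begin{proof}
Choose a prime $p$ greater than all the numbers $30m_\nu[F_\nu:\Q]+1$. For each $\nu$ consider equations \eqref{eq:orth} and \eqref{eq:sol} attached to $(F_\nu,m_\nu)$. They can be written as a single equation
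\[
\xi\cup_{b_\nu}\xi=c_\nu,\qquad \xi\in H^1(L,M_\nu),\qquad M_\nu=\bigoplus_{j,i}\Fp(i).
\]
Here $b_\nu\colon M_\nu\times M_\nu\to Z_\nu$ takes values in a direct sum of Tate twists of $\Fp$. It has one component $x_{j,i}\,x'_{j',i'}$ for each unordered pair of indices occurring in \eqref{eq:orth}, taken in some fixed order. It also has the components
\[
x_{j,i}\,x'_{j,1-i}-x_{j,3}\,x'_{j,-2}\qquad(i=1,2).
\]
The corresponding components of $c_\nu\in H^2(F_\nu,Z_\nu)$ are $0$ and $c_{j,i}$. The map $b_\nu$ is not symmetric.

Let $\Ind_\nu$ denote induction from $G_{F_\nu}$ to $G_k$. Put
\[
M=\bigoplus_\nu\Ind_\nu M_\nu,\qquad Z=\bigoplus_\nu\Ind_\nu Z_\nu .
\]
Viewing elements of induced modules as functions on $G_k$, we define $b\colon M\times M\to Z$ by applying the $b_\nu$ pointwise. For an extension $K$ of $k$ and a $G_{F_\nu}$-module $B$, Shapiro's lemma gives
\[
H^r(K,\Ind_\nu B)=\bigoplus_L H^r(L,B),
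\]
where $L$ runs through the field factors of $K\otimes_kF_\nu$. These identifications are compatible with restriction and with cup products. Let $c\in H^2(k,Z)$ correspond to $(c_\nu)_\nu$. Then $\xi\cup_b\xi=c|_K$ is solvable if and only if, for every $\nu$, the equations attached to $(F_\nu,m_\nu)$ have a solution over every factor of $K\otimes_kF_\nu$. By Proposition \ref{prop:main} this is so when $K$ is a completion of $k$. When $K$ is finite over $k$, it is equivalent to the condition in (iii).

Let $\E$ be the extension attached to $(M,Z,b,c)$ by Proposition \ref{prop:ext}. Its kernel $H$ is a non-abelian $p$-group of class two, and $p>3$. Proposition \ref{prop:curve} now gives the required pair, with $\Aut(X)\cong H\times\Z/2\Z$.
\end{proof}

\section{Prescribing the exceptional fields}

The two statements of the introduction correspond to two choices of the data in Theorem \ref{th:main}.

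\begin{corollary}\label{cor:finite}
Let $\mathcal F$ be a finite set of finite extensions of a number field $k$. The following conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal F$ is stable under $G_k$ and under passage to subextensions.
\item $\mathcal F$ is the set of exceptional fields of a curve with field of moduli $k$.
\item $\mathcal F$ is the set of exceptional fields of a curve with field of moduli $k$ which has a model over every completion of $k$.
\end{enumerate}
The same is true with Belyi pairs in place of curves.
\end{corollary}

\begin{proof}
Clearly (iii) implies (ii). A model of $X$ over $K$ gives models over all extensions of $K$. For $\sigma\in G_k$ it also gives a model of $X^\sigma\cong X$ over $\sigma K$. Hence (ii) implies (i).

Assume (i). If $\mathcal F$ is empty, apply Theorem \ref{th:main} with $s=1$, $F_1=k$ and $m_1=1$. Otherwise let $F_1,\dots,F_s$ be the members of $\mathcal F$ and take all $m_\nu=2$. Then $K$ is exceptional exactly when some $K\otimes_kF_\nu$ has a factor of degree one over $F_\nu$, that is, when $K$ has a $k$-embedding into some $F_\nu$. By (i) this means that $K\in\mathcal F$.
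\end{proof}

\begin{corollary}\label{cor:degree}
For every number field $k$ and every $m\ge1$ there is a curve with field of moduli $k$, having a model over every completion of $k$, whose exceptional fields are the extensions of $k$ of degree less than $m$. The same is true for Belyi pairs.
\end{corollary}

\begin{proof}
Take $s=1$, $F_1=k$ and $m_1=m$ in Theorem \ref{th:main}.
\end{proof}

\begin{remark}
Nilpotency class two is the least possible. If $\Aut(X)$ is abelian, then \eqref{eq:ext} is described by a class in $H^2(k,\Aut(X))$. By corestriction, this class is killed by $[K:k]$ for every field of definition $K$. If the exceptional fields have bounded degree, there are fields of definition of coprime degrees, so the class is zero and there are no exceptional fields at all.
\end{remark}

\textbf{A numerical example.} Take $k=F=\Q$ and $m=2$. Then $N=2$ and we may take $p=67$. For the six places $v_{j,i}$ we may take the primes
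\[
269,\quad 1609,\quad 1877,\quad 2011,\quad 3083,\quad 3217,
\]
which are congruent to $1$ modulo $67$. There are $12$ unknowns, $60$ equations \eqref{eq:orth} and $4$ equations \eqref{eq:sol}. We obtain a curve with $2\cdot67^{76}$ automorphisms which has a model over $\mathbb R$, over every $\Q_\ell$ and over every number field other than $\Q$, but has no model over $\Q$.

\end{document}
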